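\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ind{{\bf 1}}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cY{\mathcal Y}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title[Persistence in Brownian scenery]{Logarithmic corrections and exact asymptotics for persistence in Brownian scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15; 60G18; 60G22; 60K37}
\keywords{Random scenery, Persistence, One-sided exit problem, Record times, Palm measure}

\begin{document}

\begin{abstract}
Let $\Delta_t=\int_\RR L_t(x)\,dW(x)$, where $L$ is the local time of a $\gamma$-self-similar process $Y$ with stationary increments and $W$ is an independent Brownian motion. Castell, Guillotin-Plantard and Watbled proved that $\PP[\sup_{t\le T}\Delta_t\le1]$ equals $T^{-\gamma/2}$ up to powers of $\ln T$. We show that under their hypotheses the logarithms cannot be removed, and we determine exactly which powers of $\ln T$ can occur. Under an additional coupling condition, we prove that the probability is asymptotic to a constant times $T^{-\gamma/2}$. This condition holds when $Y$ is a stable L\'evy process, a fractional Brownian motion of any index, or an iterated Brownian motion.
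\end{abstract}

\maketitle

\section{Introduction}

Let $Y=\{Y(t);t\ge0\}$ be a real process with stationary increments and with local time $\{L_t(x);x\in\RR,t\ge0\}$. Let $W$ be a two-sided standard Brownian motion independent of $Y$. The associated {\it random process in Brownian scenery} is
\[\Delta_t=\int_\RR L_t(x)\,dW(x).\]
Given $Y$, it is a centered Gaussian process with variance $V_t:=\int L_t^2(x)\,dx$. It has stationary increments, and if $Y$ is self-similar of index $\gamma$, then $\Delta$ is self-similar of index
\[h:=1-\frac\gamma2 .\]
These processes arise as limits of random walks in random scenery \cite{KS,Bo} and as models of transport in layered media \cite{MdM}. Our subject is the {\it persistence probability}
\[\cF(T):=\PP[M_T\le1],\qquad M_T:=\sup_{t\in[0,T]}\Delta_t .\]
For Brownian $Y$, its exponent was predicted by Redner \cite{Red} and Majumdar \cite{Maj}. The prediction was confirmed in \cite{CGPS}, for all stable L\'evy processes of index in $(1,2]$. Castell, Guillotin-Plantard and Watbled \cite{CGW} then treated dependent increments, under the following hypotheses.
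\begin{description}
\item[(H1)] The local time of $Y$ has a jointly continuous version.
\item[(H2)] $Y$ is self-similar of index $\gamma>0$.
\item[(H3)] For every $T>0$, the process $\{Y(T-t)-Y(T);t\in[0,T]\}$ has the law of $Y$ or of $-Y$.
\item[(H4)] For some $\alpha,c,C>0$ and all $x>0$, $\PP[V_1\ge x]\le C\exp(-cx^\alpha)$.
\item[(H5)] For some $\beta,c,C>0$ and all $x>0$, $\PP[V_1\le x]\le C\exp(-cx^{-\beta})$.
\end{description}
Note that (H1) and (H2) force $\gamma<1$, since $\sup_{|x|\le1}L_t(x)\to0$ as $t\to0$. The main theorem of \cite{CGW} says that under (H1) to (H5), with $\alpha>1$, there is $c>0$ such that for large $T$,
\begin{equation}\label{old}
T^{-\gamma/2}(\ln T)^{-c}\le\cF(T)\le T^{-\gamma/2}(\ln T)^{c}.
\end{equation}

The proof of \eqref{old} uses the exponential functional of Molchan \cite{Mol} and Aurzada \cite{Aur}. Later Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} replaced this functional by a count of records, and applied their method to several models, including $\Delta$. In discrete time it gives an upper bound of order $\EE[M_T]/T$ at negative levels, and lower bounds which lose an unbounded factor when the increments are unbounded. For the persistence of fractional Brownian motion itself, all logarithms have recently been removed, by M\"onch \cite{Mo2} for Hurst index below $1/2$ and by Hashorva and Novikov \cite{HN} for every index.

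It is thus natural to ask whether (H1) to (H5) imply $\cF(T)\sim\kappa T^{-\gamma/2}$. The answer is no, and our first two results give the optimal exponents in \eqref{old}. We write $f\asymp g$ when $f/g$ stays between two positive constants.

\begin{thm}\label{th1}
Assume (H1), (H2), (H4) and (H5). There are $c,C>0$ such that for large $T$,
\[
c\,T^{-\gamma/2}(\ln T)^{-\frac1{\alpha(2-\gamma)}}(\ln\ln T)^{-\frac1{2-\gamma}}\le\cF(T)\le C\,T^{-\gamma/2}(\ln T)^{\frac1{\beta(2-\gamma)}}.
\]
\end{thm}

\begin{thm}\label{th2}
Let $\gamma\in(0,1)$, $\alpha,\beta>0$ and $-\frac1{\alpha(2-\gamma)}\le\theta\le\frac1{\beta(2-\gamma)}$. There is a c\`adl\`ag process $Y$ satisfying (H1) to (H5) with these values of $\gamma,\alpha,\beta$, for which, as $T\to\infty$,
\[\cF(T)\asymp T^{-\gamma/2}(\ln T)^\theta .\]
\end{thm}

In particular, neither $\cF(T)\le CT^{-\gamma/2}$ nor $\cF(T)\ge cT^{-\gamma/2}$ follows from (H1) to (H5). This is compatible with the bound of \cite{AGP} at negative levels. The passage to positive levels in \cite[Lemma 1]{AGP} requires the conditional law of an increment to be deterministic, which is not the case for $\Delta$ given $Y$.

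The logarithm in Theorem \ref{th2} comes from a memory of $Y$ across scales, which we now exclude by a further hypothesis. A {\it history} is a filtration $(\cH_s)_{s\ge1}$ with two properties. First, $(Y,\Delta)|_{[0,s]}$ is $\cH_s$-measurable. Second, $\cH_s=\vartheta_s^{-1}\cH_1$, up to null sets, for a measure-preserving map $\vartheta_s$ such that $\Delta_t\circ\vartheta_s=s^{-h}\Delta_{st}$. Events $(G_s)_{s\ge2}$ are called {\it overwhelming} if $\PP[G_s^c]=O(s^{-\lambda})$ for every $\lambda>0$. The next hypothesis says that the beginning of the process can be resampled with a lower-order effect on its future.
\begin{description}
\item[(H6)] There are a history $(\cH_s)$ and $\eta\in(0,h/3)$ with the following property. After adjoining an independent random element $\hat\omega$ to the probability space, one can define a copy $(Y^*,W^*)$ of $(Y,W)$ which is independent of $\cH_1$, and overwhelming events $G_s\in\cH_{s^2}\vee\sigma(\hat\omega)$ on which
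\begin{equation}\label{H6}
\sup_{t\le s}|\Delta_t-\Delta^*_t|\le s^{h-2\eta}\quad\text{and}\quad V_s^*\ge s^{2h-2\eta}.
\end{equation}
\end{description}
Here and below, starred objects are those built from $(Y^*,W^*)$.

\begin{thm}\label{th3}
Assume (H1), (H2) and (H4) to (H6). There is $\kappa\in(0,\infty)$ such that
\[\cF(T)\sim\kappa\,T^{-\gamma/2}\quad\text{as }T\to\infty.\]
This applies when $Y$ is a strictly stable L\'evy process of index in $(1,2]$, a fractional Brownian motion of any Hurst index, or an iterated Brownian motion.
\end{thm}

Theorem \ref{th3} covers all the examples of \cite{CGW}. We do not compute $\kappa$, and we do not know whether the factor $\ln\ln T$ in Theorem \ref{th1} is needed.

All three proofs compare persistence with the growth of the expected maximum, an idea taken from \cite{AGP}. The conditional use of Slepian's lemma comes from \cite{CGPS,CGW}. Concavity in the barrier, with derivatives bounded scale by scale, is also used in \cite{HN} for fractional Brownian motion. Palm measures were brought into persistence problems by M\"onch \cite{Mo1}.

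Section \ref{sec:ex} checks (H6) for the three classical examples and constructs the process of Theorem \ref{th2}. Section \ref{sec:aux} contains estimates which hold conditionally on $Y$, with universal constants. The three theorems are proved in Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3}. Throughout, $\|\cdot\|$ and $\ps\cdot\cdot$ refer to $L^2(\RR)$, $\|\cdot\|_p$ is the norm of $L^p(\PP)$, and $|A|$ is the Lebesgue measure of a set $A$. The constants $c,C>0$ may change from line to line.

\section{Examples}\label{sec:ex}

Hypotheses (H1) to (H5) are verified for the three classical examples in \cite[Section 2]{CGW}, so only (H6) has to be checked for them.

\subsection{A sufficient condition for (H6)}

Let $(\cY_s)$ be a filtration, independent of $W$, to which $Y$ is adapted. Let $K_s\supset\{L_s>0\}$ be an increasing adapted family of random subsets of $\RR$. Let $\cH_s$ be generated by $\cY_s$ and the noise $\ind_{K_s}dW$. In our examples $\cY_s$ and $K_s$ are compatible with the natural scaling of the canonical space, so that $(\cH_s)$ is a history.

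\begin{lem}\label{suff}
Assume (H1), (H2), (H4), (H5), and that $(\cH_s)$ is a history. Let $Y^*$ be a copy of $Y$, independent of $\cY_1$, built from $\cY_\infty$ and an independent random element $\hat y$. Let $\xi$ be a $\cY_1$-measurable real variable. Suppose that for some $\varepsilon>0$ and all $p\ge1$:
\begin{enumerate}
\item[(a)] $\big\|\int e^{iux}L_1(x)\,dx\big\|_p\le C_p(1+|u|)^{-1/2-\varepsilon}$ for $u\in\RR$, and $|K_1|\in L^p(\PP)$;
\item[(b)] there are overwhelming events $E_s\in\cY_{s^2}\vee\sigma(\hat y)$ on which $Y^*|_{[0,s]}$ is measurable for this $\sigma$-field and $\xi+\{L_s^*>0\}\subset K_{s^2}$;
\item[(c)] $\big\|\,\|L_t-L_t^*(\cdot-\xi)\|\,\big\|_p\le C_pt^{h-\varepsilon}$ for $t\ge1$.
\end{enumerate}
Then (H6) holds. If $\xi=0$, one may replace (c) by
\begin{enumerate}
\item[(c$'$)] $\|Y(t)-Y^*(t)\|_p\le C_p(1+t)^{\gamma-\varepsilon}$ for $t\ge0$.
\end{enumerate}
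\end{lem}

\begin{proof}
We may take $\varepsilon<\gamma$. Suppose that (c$'$) holds, and rescale $[0,t]$ to $[0,1]$. The Fourier transforms of the two rescaled local times differ in $L^p(\PP)$ by at most $C_p\min(|u|t^{-\varepsilon},(1+|u|)^{-1/2-\varepsilon})$. Plancherel's formula and Minkowski's inequality then give (c), with a smaller $\varepsilon$ that does not depend on $p$.

By (a) and the Hausdorff--Young and Minkowski inequalities, there is $\varrho>2$ such that $\|L_1\|_{L^\varrho(\RR)}$ has all moments. By H\"older's inequality and scaling, the $L^p(\PP)$ norm of $\|L_t\ind_{K_1}\|$ is at most $C_pt^{1-\gamma+\gamma/\varrho}$. This exponent is smaller than $h$.

Let $\hat W$ be a new Brownian motion, put $\hat\omega=(\hat y,\hat W)$, and define $W^*$ by
\[dW^*(x-\xi)=\ind_{K_1}(x)\,d\hat W(x)+\ind_{K_1^c}(x)\,dW(x).\]
Given $\cY_\infty$ and $\hat y$, the process $W^*$ is a Brownian motion independent of $\ind_{K_1}dW$, and the conditional law of $\ind_{K_1}dW$ depends only on $\cY_1$. Hence $(Y^*,W^*)$ is a copy of $(Y,W)$ independent of $\cH_1$. Moreover
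\[\Delta_t-\Delta_t^*=\int\big(L_t(x)-L_t^*(x-\xi)\big)\,dW^*(x-\xi)+\int_{K_1}L_t\,d(W-\hat W).\]
So there is $\eta\in(0,h/3)$ such that $\|\Delta_t-\Delta_t^*\|_p\le C_pt^{h-3\eta}$ for all $p,t\ge1$. The oscillations of $\Delta$ and $\Delta^*$ on unit intervals have all moments, by (H4) and \eqref{osc} below. A union bound over integer times, together with (H5), shows that the events \eqref{H6} are overwhelming. Their intersections $G_s$ with $E_s$ belong to $\cH_{s^2}\vee\sigma(\hat\omega)$, by (b).
\end{proof}

The Fourier bound in (a) follows from a classical moment computation. Let $Z$ be a strictly $\delta$-stable L\'evy process, or a fractional Brownian motion (then put $\delta=2$), and let $\gamma'$ be its index of self-similarity. For $f\ge0$ in $L^1\cap L^2$ and every integer $p\ge1$,
\begin{equation}\label{fourier}
\EE\Big|\int f(t)e^{iuZ(t)}dt\Big|^{2p}\le C_p\big(\|f\|^2\,|u|^{-1/\gamma'}\big)^p .
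\end{equation}
Indeed, expand the power and order the times as $t_1<\dots<t_{2p}$. The exponent becomes $iu\sum_{j\ge2}a_j(Z(t_j)-Z(t_{j-1}))$, where $a_j$ is an odd integer when $j$ is even. In the stable case the increments are independent. In the fractional case the variance of the sum is at least $c_p\sum a_j^2(t_j-t_{j-1})^{2\gamma'}$, by local nondeterminism \cite{Pitt}. In both cases the expectation has modulus at most $\prod_{j\le p}\exp(-c_p|u|^\delta(t_{2j}-t_{2j-1})^{\gamma'\delta})$. Young's inequality for each pair of times gives \eqref{fourier}.

\subsection{Stable L\'evy processes}

\begin{lem}
A strictly stable L\'evy process of index $\delta\in(1,2]$ satisfies (H6).
\end{lem}
\begin{proof}
Take the natural filtration, $K_s=\{L_s>0\}$, $Y^*(t)=Y(1+t)-Y(1)$ and $\xi=Y(1)$. Then $L_t^*(\cdot-\xi)=L_{t+1}-L_1$, which gives (b) and (c). The Fourier bound is \eqref{fourier} with $f=\ind_{[0,1]}$. Let $N$ be the Poisson number of jumps of modulus larger than $1$ in $[0,1]$, and let $Y^\circ$ be the process without such jumps. Then $|K_1|\le2(N+1)\sup_{[0,1]}|Y^\circ|$, which has all moments.
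\end{proof}

\subsection{Fractional Brownian motion}

\begin{lem}
A fractional Brownian motion of Hurst index $\gamma\in(0,1)$ satisfies (H6).
\end{lem}
\begin{proof}
Take the natural filtration, $\xi=0$, $R_s=\max_{[0,s]}|Y|$ and $K_s=[-R_s,R_s]$. Condition (a) follows from \eqref{fourier}. Put $\Pi_t(Y)=\EE[Y(t)|\cY_1]$ and
\[Y^*=Y-\Pi(Y)+\Pi(\hat Y),\]
where $\hat Y$ is an independent copy of $Y$. This is a copy of $Y$ independent of $\cY_1$. By the Cauchy--Schwarz inequality $1/R_1\le2V_1$, so $R_1$ and $1/R_1$ have all moments. Hence (b) holds with $E_s=\{R^*_s\le R_{s^2}\}$.

One has $Y(t)=\int_0^tt^{\gamma-1/2}\mathsf k(v/t)\,dB(v)$, where $B$ is a Brownian motion with the same filtration as $Y$, and $|\mathsf k(v)|\le Cv^{-|\gamma-1/2|}$ for $v\le1/2$ (see \cite{DU}). For $t\ge2$, the variance of $\Pi_t(Y)$ is therefore
\[t^{2\gamma}\int_0^{1/t}\mathsf k(v)^2dv\le Ct^{2\gamma-2\min(\gamma,1-\gamma)}.\]
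This gives (c$'$).
\end{proof}

\subsection{Iterated Brownian motion}

Here $Y(t)=B(\tilde B(t))$, where $B$ is a two-sided Brownian motion and $\tilde B$ is an independent Brownian motion. The index is $\gamma=1/4$.

\begin{lem}
The iterated Brownian motion satisfies (H6).
\end{lem}
\begin{proof}
Define $\xi$, $R_s$ and $K_s$ as in the previous proof, and put $\tilde R_s=\max_{[0,s]}|\tilde B|$. Let $\cY_s$ be generated by $\tilde B$ on $[0,s]$ and $B$ on $[-\tilde R_s,\tilde R_s]$. For (a), condition on $\tilde B$ and apply \eqref{fourier} with $Z=B$ and with $f$ the local time of $\tilde B$ at time $1$. The norm $\|f\|$ has all moments, and so has $R_1$.

Define $\tilde B^*$ by replacing the increments of $\tilde B$ on $[0,1]$ with independent ones. Define $B^*$ by doing the same for $B$ on $[-\tilde R_1,\tilde R_1]$. Then $Y^*=B^*\circ\tilde B^*$ is a copy of $Y$ independent of $\cY_1$. Condition (b) holds with $E_s=\{\tilde R_s^*\le\tilde R_{s^2},\ R_s^*\le R_{s^2}\}$. Given $\tilde B$ and $\tilde B^*$, the variable $Y(t)-Y^*(t)$ is centered Gaussian with variance at most $C(\tilde R_1+\tilde R_1^*)$. This gives (c$'$).
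\end{proof}

\subsection{A hierarchical process}\label{sec:hier}

We now construct the process of Theorem \ref{th2}. Time is cut into nested cells, and each cell carries a height which governs its variance. Heights are tight at a typical time, but they will drift upwards as one zooms in on a typical record time of $\Delta$.

Fix $\gamma\in(0,1)$ and put $\tau=(2-\gamma)\theta\in[-1/\alpha,1/\beta]$. Let $n$ be a large integer, and set
\[R=2^n,\qquad N=2^{n^2},\qquad b=8RN.\]
Let $U,U'$ be independent and uniform on $[0,1]$.

\smallskip\noindent{\it Cells.} For $j\in\ZZ$, the cells of generation $j$ are intervals $[\cdot,\cdot)$ of length $b^{U+j}$ which partition $\RR$. Each cell is the union of $b$ children. The grid is placed by requiring that the ranks, among their siblings, of the cells containing $0$ be uniform, independent, and independent of $(U,U')$. The law of the family of cells is invariant under translations, dilations and, up to endpoints, reflection. Almost surely any two cells have a common ancestor.

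\smallskip\noindent{\it Labels.} According to its rank, each cell receives a label $(z,v)\in\{0,\dots,R\}\times\{0,\dots,N-1\}$. We use a fixed rule, symmetric under reversal of the ranks, of the following kind. The first $b/8$ and the last $b/8$ ranks have $z=0$, and each label $(0,v)$ is used $2R$ times. Each label $(z,v)$ with $z\ge1$ is used $6$ times. For a uniform rank, $z$ and $v$ are independent, $v$ is uniform, and $z=0$ with probability $1/4$. The children of a cell $A$ with $z\ge1$ form an interval, denoted by $A^\circ$.

\smallskip\noindent{\it Heights.} Let $A^{(i)}$ be the $i$-th ancestor of $A$, with $A^{(0)}=A$. Put $\epsilon(A)=1$ if $z(A)=0$, and $\epsilon(A)=-1$ otherwise. The height of $A$ is
\[k(A)=\max_{l\ge0}\sum_{i<l}\epsilon(A^{(i)}).\]
For a child $A'$ of $A$ we have $k(A')=(k(A)+\epsilon(A'))^+$. For the cell of a given generation containing a given point, $\PP[k\ge l]=3^{-l}$. In particular all heights are finite. First and last children have $z=0$. Going up to ancestors which are siblings, we see that
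\begin{equation}\label{adj}
|k(A)-k(B)|\le2\quad\text{for adjacent cells $A,B$ of the same generation.}
\end{equation}

\smallskip\noindent{\it Widths.} Let $w(A)$ be the largest element of $2^{U'+\ZZ}$ not exceeding $|A|^\gamma(1+k(A))^\tau$. For a child $A'$ of $A$, the ratio $\pi(A')=w(A)/w(A')$ is a power of $2$ which depends only on $A$ and $z(A')$. It lies within a factor $2^{|\tau|+1}$ of $b^\gamma$. For large $n$ we thus have
\begin{equation}\label{ratio}
\max(4R,b^{\gamma/2})\le\pi(A')\le N .
\end{equation}
Finally, set
\[y(A')=z(A')\,w(A)+\big(v(A')\bmod\pi(A')\big)\,w(A'),\qquad Y(t)=\sum_{\text{cells }A}y(A)\big(\ind_A(t)-\ind_A(0)\big).\]
Since $0\le y(A')\le(R+1)w(A)$, the series, summed by generations, converges locally uniformly. So $Y$ is c\`adl\`ag.

For an interval $I$, let $L_I$ be the local time accumulated during $I$, and let $\sigma(I)=\|L_I\|$. For a cell $A$ put $\varsigma(A)=|A|/\sqrt{w(A)}$. Then $\varsigma(A)$ is within a factor $\sqrt2$ of $|A|^h(1+k(A))^{-\tau/2}$.

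\begin{lem}\label{hier}
The process $Y$ has stationary increments and satisfies (H1) to (H5), with parameters $\gamma,\alpha,\beta$. For every cell $A$,
\begin{equation}\label{cell}
L_A\le\frac{|A|}{w(A)},\qquad\frac{\varsigma(A)}6\le\sigma(A)\le\varsigma(A),\qquad\sigma(A^\circ)\le\sqrt{2/R}\;\varsigma(A).
\end{equation}
\end{lem}

\begin{proof}
Stationarity of the increments, (H2) and (H3) follow from the invariance properties of the grid, the dilation invariance of the law of $2^{U'+\ZZ}$, and the symmetry of the labels.

Fix the grid and $U'$, and let $t$ be uniform in $A$. The labels $(z_i,v_i)_{i\ge1}$ of the successive descendants of $A$ containing $t$ are i.i.d. Their widths $w_i$ and ratios $\pi_i$ are functions of $(z_i)$. With $w_0=w(A)$, the variable $Y(t)$ is a constant plus $Z+Z'$, where
\[Z=\sum_{i\ge1}z_iw_{i-1},\qquad Z'=\sum_{i\ge1}(v_i\bmod\pi_i)\,w_i .\]
Each $\pi_i$ divides $N$. Hence, given $(z_i)$, the variable $Z'$ is uniform on $[0,w_0]$. By \eqref{ratio}, $\sum_{i>l}z_iw_{i-1}\le w_{l-1}/3$ for every $l\ge1$. So $Z$ determines all the $z_i$, and has no atoms. It follows that $Z+Z'$ has a continuous density, bounded by $1/w_0$. Thus $L_A$ is continuous, $L_A\le|A|/w(A)$, and $\sigma(A)^2\le|A|\sup L_A\le\varsigma(A)^2$.

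Given $z_1$, the density of $Z+Z'$ is at most $1/w_0$ and vanishes outside $[z_1w_0,(z_1+2)w_0)$. Taking $z_1=0$, the Cauchy--Schwarz inequality gives $(|A|/4)^2\le2w_0\,\sigma(A)^2$. Averaging over $z_1\in\{1,\dots,R\}$ gives $L_{A^\circ}\le2|A|/(Rw_0)$. This proves \eqref{cell}.

Up to endpoints, an interval $I$ is a disjoint union of cells of length at most $|I|$, with at most $2b$ cells per generation. The bound $|A|/w(A)$ is divided by at least $8R$ from parent to child. Hence $L_I$ is continuous, and $\sup L_I\to0$ as $|I|\to0$, uniformly for $I$ in a bounded set. This is (H1).

Let $A$ be the cell containing $0$ with length in $[1,b)$. The interval $[0,1]$ is covered by $A$ and its right neighbour, and contains a grandchild of one of them. By \eqref{adj} and \eqref{cell}, $V_1\asymp(1+k(A))^{-\tau}$ with deterministic constants. Since $k(A)$ is geometric and $-1/\alpha\le\tau\le1/\beta$, both (H4) and (H5) follow.
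\end{proof}

\section{Auxiliary statements, conditionally on $Y$}\label{sec:aux}

In this section we assume (H1), (H2) and (H4). We write $\PP_Y$ and $\EE_Y$ for conditioning on $Y$, and all constants $c,C$ are universal. For $I=[s,t]$ put
\[L_I=L_t-L_s,\quad\sigma(I)=\|L_I\|,\quad\Delta(I)=\Delta_t-\Delta_s,\quad O(I)=\sup_{u,v\in I}|\Delta_u-\Delta_v|.\]
The function $\sigma$ is continuous in the endpoints and strictly increasing in $I$. Since $L_I\ge0$, the function $\sigma^2$ is superadditive, and all increments $\Delta(I)$ are nonnegatively correlated under $\PP_Y$. By Slepian's lemma, two events which each impose upper bounds on increments are positively correlated under $\PP_Y$.

Compare $\Delta$ on $I$ with a Brownian motion run with the clock $u\mapsto\sigma([s,u])^2$. This shows that $\Delta$ has a continuous version. The Sudakov--Fernique inequality with Gaussian concentration, and Slepian's lemma, give respectively, for $z>0$,
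\begin{equation}\label{osc}
\PP_Y[O(I)\ge z\sigma(I)]\le Ce^{-cz^2},\qquad\PP_Y\Big[\sup_{u\in I}\Delta([s,u])\le z\sigma(I)\Big]\ge\PP[|W(1)|\le z].
\end{equation}

Fix a {\it horizon} $T$. For $t\le T$ put
\[S_t=\sup_{[t,T]}\Delta,\qquad D_t=S_t-\Delta_t,\qquad q(t,x)=\PP_Y[D_t\le x].\]
The {\it record measure} is the diffuse measure $\mu=-dS$ on $[0,T]$, and we set $r=\EE_Y\mu$. Let $m=\EE M_1\in(0,\infty)$. For $I=[s,t]\subset[0,T]$ we have $\mu(I)=(\sup_I\Delta-\Delta_t-D_t)^+$, and $\EE S_t=m(T-t)^h$. Therefore
\begin{equation}\label{rec}
\mu(I)\le O(I)\,\ind_{\{D_t\le O(I)\}},\qquad\EE\mu(I)=m\big((T-s)^h-(T-t)^h\big).
\end{equation}

Given $t<T$ and $x>0$, define $t_j$, for $j\ge0$, by $\sigma([t,t_j])=2^jx$, with $t_j=T$ if $\sigma([t,T])<2^jx$. Put $B_0=[t,t_0]$ and $B_j=(t_{j-1},t_j]$ for $j\ge1$. Only finitely many $B_j$ are nonempty. The first lemma bounds the effect of moving the barrier on these blocks.

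\begin{lem}\label{barrier}
For a real sequence $a=(a_j)$, let
\[\Phi(a)=\ln\PP_Y\big[\Delta([t,u])\le x+a_j2^jx\ \text{ for all $j$ and all }u\in B_j\big].\]
Then $\Phi(0)=\ln q(t,x)$ is finite. If all $a_j\ge0$ and $|a|=\sum a_j$, then
\[\Phi(a)\le\Phi(0)+C|a|,\qquad\text{and}\qquad\Phi(-a)\ge\Phi(0)-C|a|\ \text{ if }|a|\le1/2.\]
\end{lem}

\begin{proof}
Discard the empty blocks. Let $E_0$ be the event that $\Delta([t,u])\le x/2$ on $B_0$. For $j\ge1$ let
\[E_j=\big\{\Delta([t,t_{j-1}])\le-2^{j+1}x\big\}\cap\Big\{\sup_{u\in B_j}\Delta([t_{j-1},u])\le2^jx\Big\}.\]
By \eqref{osc} and Slepian's lemma, $\PP_Y[E_j]\ge c$ for all $j\ge0$. On $E_j$ we have $\Delta([t,u])\le x-2^{j-1}x$ for $u\in B_j$. Using Slepian's lemma again, we get $\Phi(0)>-\infty$ and $\Phi(-e_j/2)\ge\Phi(0)-C$, where $e_j$ is the $j$-th unit vector.

Gaussian measures are log-concave, so $\Phi$ is concave. If $|a|\le1/2$, then $-a$ is a convex combination of $0$ and of the points $-e_j/2$, the latter with weights $2a_j$. This gives the second inequality. For the first, apply concavity to
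\[0=\frac1{1+2|a|}\,a+\frac{2|a|}{1+2|a|}\Big(-\frac a{2|a|}\Big).\qedhere\]
\end{proof}

Taking $a_j=2^{-j}$ gives $q(t,2x)\le Cq(t,x)$. Hence there is a universal $d\ge2$ such that for all $z,s\ge1$,
\begin{equation}\label{doubling}
q(t,zx)\le Cz^dq(t,x),\qquad\cF(T/s)=\PP[M_T\le s^h]\le Cs^d\cF(T).
\end{equation}

Next we bound the drift created by conditioning on $\{D_t\le x\}$. It is controlled by the function
\[g_{t,x}=\sum_{j\ge0}\frac{L_{[t,t_j]}}{2^jx}.\]
Note that $g_{t,2^kx}$ is the sum of the terms with $j\ge k$. In particular $g_{t,2^kx}\le g_{t,x}$.

\begin{lem}\label{drift}
For every interval $J\subset[0,T]$ and every $z\ge0$,
\[\PP_Y\big[O(J)>C\ps{L_J}{g_{t,x}}+z\sigma(J)\ \big|\ D_t\le x\big]\le Ce^{-cz^2}.\]
\end{lem}

\begin{proof}
Let $J'$ be an interval and $\lambda\in\RR$. Tilting $\PP_Y$ by $e^{\lambda\Delta(J')}$ adds $\lambda\ps{L_{J'}}{L_{[t,u]}}$ to $\Delta([t,u])$. Lemma \ref{barrier}, with $a_j=|\lambda|\ps{L_{J'}}{L_{[t,t_j]}}/(2^jx)$, gives
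\[\EE_Y\big[e^{\lambda\Delta(J')}\,\big|\,D_t\le x\big]\le\exp\Big(\tfrac12\lambda^2\sigma(J')^2+C|\lambda|\ps{L_{J'}}{g_{t,x}}\Big).\]
So the inequality $|\Delta(J')|\le C\ps{L_{J'}}{g_{t,x}}+z\sigma(J')$ fails with conditional probability at most $2e^{-z^2/2}$.

Cut $J$ dyadically according to the clock $u\mapsto\sigma([\inf J,u])^2$. The $2^l$ intervals of order $l$ satisfy $\sigma(J')\le2^{-l/2}\sigma(J)$. Apply the above inequality to each of them, with $z+2l$ in place of $z$. All these inequalities hold outside an event of conditional probability $Ce^{-z^2/2}$. Up to endpoints, a subinterval of $J$ is a disjoint union of at most two dyadic intervals of each order. Since $\ps{L_{J'}}{g_{t,x}}$ is additive in $J'$, summing gives $O(J)\le C\ps{L_J}{g_{t,x}}+C(1+z)\sigma(J)$.
\end{proof}

We can now compare the record measure with conditional persistence probabilities.

\begin{lem}\label{compare}
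Let $I=[s,t]\subset[0,T)$ and $x>0$.
\begin{enumerate}
\item[(i)] If $\sigma(I)\ge x$, then $r(I)\ge c\,x\,q(t,x)$.
\item[(ii)] Suppose that $\sigma(I)\le x$, and put $\Lambda=1+\ps{L_I}{g_{t,x}}/x$. For every $u\in I$ and every interval $J\subset I$,
\[c\,q(t,x)\le q(u,x)\le C\Lambda^dq(t,x),\qquad r(J)\le C\Lambda^d\big(\sigma(J)+\ps{L_J}{g_{t,x}}\big)q(t,x).\]
\end{enumerate}
\end{lem}

\begin{proof}
On $\{\Delta(I)\le-2x,\ D_t\le x\}$ we have $\mu(I)\ge x$. So (i) follows from Slepian's lemma. Likewise, $D_u\le x$ holds if $D_t\le x/2$ and $\sup_{v\in[u,t]}\Delta([u,v])\le x/2$. With \eqref{osc} and \eqref{doubling}, this gives the lower bound in (ii).

The events $\{D_u\le x\}$ and $\{\mu(J)>0\}$ both imply $D_t\le x+O(I)$. They are therefore covered by the events $\{D_t\le2^kx,\ x+O(I)\ge2^{k-1}x\}$, $k\ge1$. By \eqref{doubling} and Lemma \ref{drift} at level $2^kx$, the probabilities of these events add up to at most
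\[Cq(t,x)\sum_{k\ge1}2^{kd}\exp\big(-c\,((2^{k-1}-C\Lambda)^+)^2\big)\le C\Lambda^dq(t,x).\]
To bound $r(J)$, use $\mu(J)\le O(J)$ and apply the Cauchy--Schwarz inequality conditionally on $\{D_t\le2^kx\}$. By Lemma \ref{drift}, we obtain a sum of the same form, multiplied by $C(\sigma(J)+\ps{L_J}{g_{t,x}})$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:1}

Recall that $2h=2-\gamma$ and $h-1=-\gamma/2$.

\subsection{Upper bound}

Let $\ell>0$ and take the horizon $T+\ell$. By Lemma \ref{compare}(i), \eqref{rec} and (H5),
\[\cF(T)=\EE\,q(\ell,1)\le\PP[V_\ell<1]+C\,\EE\mu([0,\ell])\le C\exp(-c\ell^{2h\beta})+C\ell\,T^{h-1}.\]
It remains to take for $\ell$ a large multiple of $(\ln T)^{1/(2h\beta)}$.

\subsection{Lower bound}

Take the horizon $2T$ and put $\Sigma=\sigma([0,2T])$. Given $x>0$, cut $[0,T]$ from left to right into intervals $I_1,I_2,\dots$ with $\sigma(I_i)=x$, and one remaining interval $I_0$ with $\sigma(I_0)<x$. The main point is that intervals with a large oscillation carry little record mass. The bound involves the number of scales, and not the number of intervals.

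\begin{lem}\label{fast}
For $K\ge1$, with universal constants,
\[\sum_{i\ge1}\EE_Y[\mu(I_i);\,O(I_i)>Kx]\le Ce^{-cK^2}\,\Sigma\,\big(1+\ln^+(\Sigma/x)\big).\]
\end{lem}

\begin{proof}
Let $u_i$ be the right endpoint of $I_i$, and let $u_{i,j}$ be the times $t_j$ attached to $(u_i,x)$. Put
\[\rho_{i,j}=\frac{\ps{L_{I_i}}{L_{[u_i,u_{i,j}]}}}{2^jx^2}\in[0,1],\qquad b_{i,j}=\sum_{l\ge j}\rho_{i,l}=\frac{\ps{L_{I_i}}{g_{u_i,2^jx}}}x .\]
We first claim that for every $j$, with $y=2^jx$,
\begin{equation}\label{scale}
\sum_ix\rho_{i,j}\,q(u_i,y)=\frac1y\sum_i\ps{L_{I_i}}{L_{[u_i,u_{i,j}]}}\,q(u_i,y)\le C\min(\Sigma,\Sigma^2/y).
\end{equation}
The bound $\Sigma^2/y$ is clear, so assume $y\le\Sigma$. Cut $[0,2T]$ from left to right into intervals $J_1,J_2,\dots$ with $\sigma(J_l)=y$, the last one being possibly smaller. Let $J_l$ be empty for the other values of $l$. If $u_i\in J_l$, then $I_i\subset J_{l-1}\cup J_l$ and $[u_i,u_{i,j}]\subset J_l\cup J_{l+1}$. So the scalar products with $u_i\in J_l$ add up to at most $4y^2$. For $l\ge2$, Lemma \ref{compare}(i) on $[\inf J_{l-1},u_i]$ gives $y\,q(u_i,y)\le Cr(J_{l-1}\cup J_l)$. The sum in \eqref{scale} is thus at most $4y+Cr([0,2T])\le C\Sigma$, as claimed.

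Fix $k\ge1$, and let $j(i)$ be the least $j\ge k$ such that $b_{i,j}\le2$. Lemma \ref{drift} at level $2^{j(i)}x$ gives
\[\PP_Y[O(I_i)>2^{k-1}x,\ D_{u_i}\le2^kx]\le Ce^{-c4^k}q(u_i,2^{j(i)}x).\]
If $j(i)=k$, then $x\,q(u_i,2^{j(i)}x)\le C2^{kd}r(I_i)$, by \eqref{doubling} and Lemma \ref{compare}(i). If $j(i)>k$, then $b_{i,j(i)}>1$, so that $q(u_i,2^{j(i)}x)\le\sum_j\rho_{i,j}\,q(u_i,2^jx)$. Summing \eqref{scale} over $j$, we obtain
\[\sum_ix\,q(u_i,2^{j(i)}x)\le C2^{kd}\,\Sigma\,\big(1+\ln^+(\Sigma/x)\big).\]
By \eqref{rec}, the lemma follows on multiplying by $C2^ke^{-c4^k}$ and summing over the $k$ with $2^k>K$.
\end{proof}

Choose $K=K_0\sqrt{\ln\ln T}$ and $x=1/K$. By scaling and (H4), $\EE[\Sigma(1+\ln^+(\Sigma/x))]\le CT^h\ln T$. If $K_0$ is large, the sum in Lemma \ref{fast} therefore has expectation $o(T^h)$. Also $\EE\mu(I_0)\le C$. Put
\[\ell=c_0\big(x^2(\ln T)^{-1/\alpha}\big)^{1/(2h)},\]
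and let $E$ be the event that $\sigma([l\ell,(l+2)\ell])<x$ for all integers $0\le l\le T/\ell$. If $c_0$ is small, (H4) gives $\PP[E^c]\to0$. Hence $\EE[\mu([0,T]);E^c]=o(T^h)$, by the Cauchy--Schwarz inequality.

On $E$ we have $|I_i|\ge\ell$ for every $i\ge1$. If $\mu(I_i)>0$ and $O(I_i)\le Kx=1$, then $\mu(I_i)\le1$, and $D_u\le1$ for all $u\in I_i$. Consequently
\[m(2^h-1)T^h=\EE\mu([0,T])\le o(T^h)+\frac1\ell\int_0^T\PP[D_u\le1]\,du\le o(T^h)+\frac T\ell\,\cF(T).\]
So $\cF(T)\ge c\ell\,T^{h-1}$, which is the lower bound of Theorem \ref{th1}.\qed

\section{Proof of Theorem \ref{th2}}\label{sec:2}

Let $Y$ be the process of Section \ref{sec:hier}, and take the horizon $4T$. The middle part $A^\circ$ occupies three quarters of a cell $A$. We show that it carries at most one quarter of its record mass.

\begin{lem}\label{bias}
If $n$ is large enough, depending only on $\gamma$ and $\tau$, then every cell $A\subset[0,3T]$ satisfies
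\[r(A^\circ)\le r(A)/4,\qquad\text{and}\qquad r(A)\asymp\sigma(A)\,q(u,\sigma(A))\ \text{ for all }u\in A.\]
The implied constants depend only on $\gamma$, $\tau$ and $n$.
\end{lem}

\begin{proof}
In this proof $C$ does not depend on $n$. Let $t$ be the right endpoint of $A$ and let $x=\sigma(A)$. We claim that for every interval $J\subset A$,
\begin{equation}\label{gb}
\ps{L_J}{g_{t,x}}\le C\sigma(J)\ln b+Cx/b .
\end{equation}
Let $B^{(i)}$ be the right neighbour of the ancestor $A^{(i)}$, and put $\varsigma_i=\varsigma(A^{(i)})$. By \eqref{ratio}, $\sqrt b\le\varsigma_{i+1}/\varsigma_i\le b$. By \eqref{adj} and \eqref{cell}, $\varsigma_i/C\le\sigma(B^{(i)})\le C\varsigma_i$. Let $i(j)$ be the least $i\ge0$ with $2^jx\le\sigma(B^{(i)})$. For $i=i(j)$, the interval $[t,t_j)$ is contained in $A^{(i)}\cup B^{(i)}$.

Put $i_0=\lceil8/\gamma\rceil$. At most $C\ln b$ indices $j$ satisfy $i(j)\le i_0$. By the Cauchy--Schwarz inequality, each of them contributes at most $\sigma(J)$ to $\ps{L_J}{g_{t,x}}$. If $i(j)=i>i_0$, then \eqref{adj}, \eqref{ratio} and \eqref{cell} give
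\[\ps{L_J}{L_{[t,t_j]}}\le C\,\frac{|A|\,|A^{(i)}|}{w(A^{(i)})}=C\varsigma_0\varsigma_i\Big(\frac{w(A)}{w(A^{(i)})}\Big)^{1/2}\le Cx\,\varsigma_i\,b^{-i\gamma/4}.\]
Moreover $\sum_{j:\,i(j)=i}(2^jx)^{-1}\le2/\sigma(B^{(i-1)})\le Cb/\varsigma_i$. These indices thus contribute at most $Cxb\sum_{i>i_0}b^{-i\gamma/4}\le Cx/b$. This proves \eqref{gb}.

Now apply Lemma \ref{compare} to the closure of $A$. By \eqref{gb}, $\Lambda\le C\ln b$, and the second assertion follows. Taking $J=A^\circ$ and using \eqref{cell}, we get
\[r(A^\circ)\le C(\ln b)^{d+1}R^{-1/2}\,x\,q(t,x)\le C(\ln b)^{d+1}R^{-1/2}\,r(A).\]
Since $\ln b\le Cn^2$ and $R=2^n$, the last factor in front of $r(A)$ is below $1/4$ for large $n$.
\end{proof}

Fix such an $n$; constants may now depend on it. Let $\mathcal A$ be the family of cells with length in $(T/b,T]$ which meet $[T,2T]$. There are at most $b+2$ of them, and their union $\mathcal U$ satisfies $[T,2T]\subset\mathcal U\subset[0,3T]$. Let $E$ be the event that they all have height at most $3\ln T$. By \eqref{adj}, $\PP[E^c]\le CT^{-3}$.

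Suppose that $E$ holds, that $T$ is large, and let $A\in\mathcal A$. Draw a point of $A$ with law $r/r(A)$, and let $A=A_0\supset A_1\supset\cdots$ be the successive descendants of $A$ containing it. Let $l^*$ be the first $l$ with $\varsigma(A_l)\le1$. We have $\ln\varsigma(A)\asymp\ln T$, and each step divides $\varsigma$ by a number in $[\sqrt b,b]$. Hence
\[c\ln T\le l^*\le C\ln T,\qquad k(A_{l^*})\le C\ln T,\qquad\varsigma(A_{l^*})\asymp1 .\]
Since $\theta=\tau/(2h)$, the last relation means that $|A_{l^*}|\asymp(1+k(A_{l^*}))^\theta$.

By Lemma \ref{bias}, at each step the height increases by $1$ with conditional probability at least $3/4$. Otherwise it decreases by at most $1$. By Hoeffding's inequality, $k(A_l)\ge l/4$ for all $l\ge c\ln T$, outside an event of probability at most $CT^{-c'}$, with $c'>0$. Whatever the sign of $\theta$, the mean of $|A_{l^*}|$ is therefore of order $(\ln T)^\theta$.

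The possible values $A'$ of $A_{l^*}$ form a partition of $A$. By Lemma \ref{bias} and \eqref{doubling}, $q(u,1)\asymp r(A')$ for $u\in A'$. Thus, on $E$,
\[\int_Aq(u,1)\,du\asymp\sum_{A'}|A'|\,r(A')\asymp(\ln T)^\theta\,r(A).\]
Sum over $A\in\mathcal A$ and take expectations. By \eqref{rec}, $\EE\,r(\mathcal U)\asymp T^h$. The contributions of $E^c$ to both sides tend to $0$. Hence
\[\EE\int_{\mathcal U}q(u,1)\,du\asymp T^h(\ln T)^\theta .\]
The left side lies between $T\cF(3T)$ and $3T\cF(T)$, and $\cF(3T)\asymp\cF(T)$ by \eqref{doubling}. Together with Lemma \ref{hier}, this proves Theorem \ref{th2}.\qed

\section{Proof of Theorem \ref{th3}}\label{sec:3}

The examples were treated in Section \ref{sec:ex}, so it remains to prove the general assertion. We first find the order of $\cF$. We then show that the law of the path after a typical record time converges. Finally we express $\cF$ through this law.

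\subsection{The order of $\cF$}

Put $\chi=(h-2\eta)/(h-\eta)\in(0,1)$. For $n\ge1$ and $T>0$, define
\[\Omega_n=\bigcap_{j\ge n}G_{2^j},\qquad E^*_{n,T}=\big\{\Delta_t^*\le2^{n+1}+2(V_t^*)^{\chi/2}\text{ for all }t\le T\big\}.\]
The event $E^*_{n,T}$ is independent of $\cH_1$, and
\begin{equation}\label{star}
\Omega_n\cap\{M_T\le2^{nh}\}\subset E^*_{n,T},\qquad\PP[E^*_{n,T}]\le C2^{nd}\cF(T).
\end{equation}
The inclusion follows from \eqref{H6}, used at $s=2^n$ if $t\le2^n$, and at $s=2^j$ and $s=2^{j+1}$ if $2^j\le t\le2^{j+1}$ with $j\ge n$. The inequality follows from \eqref{doubling} and Lemma \ref{barrier}, with $t=0$, $x=2^{n+1}$ and $a_j=2(2^jx)^{\chi-1}$.

\begin{lem}\label{UI}
For all $T>0$, $s\ge1$, $n\ge1$, and every $\cH_s$-measurable $F$ with values in $[0,1]$,
\begin{align}
\EE[F;\,M_T\le s^h]&\le Cs^d\,\EE[F]^{1/2}\cF(T),\label{UI1}\\
\PP[\Omega_n^c,\ M_T\le2^{nh}]&\le C2^{-nd}\cF(T).\label{UI2}
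\end{align}
\end{lem}

\begin{proof}
Fix $T_0$. Let $\Gamma$ be the least constant such that $\EE[F;M_T\le1]\le\Gamma\,\EE[F]^{1/2}\cF(T)$ for all $T\le T_0$ and all $\cH_1$-measurable $F\in[0,1]$. Clearly $\Gamma\le1/\cF(T_0)<\infty$. In what follows $T\le T_0$, and the constants $C,C_1$ do not depend on $T_0$.

By scaling and \eqref{doubling}, inequality \eqref{UI1} holds with the constant $C\Gamma$. Apply it with $s=4^j$ to the variable obtained from $\ind_{G_{2^j}^c}$ by integrating out $\hat\omega$. Since the $G_s$ are overwhelming, we get
\[\PP[\Omega_n^c,\ M_T\le2^{nh}]\le C\Gamma\sum_{j\ge n}4^{jd}\,\PP[G_{2^j}^c]^{1/2}\cF(T)\le C_1\Gamma\,2^{-nd}\cF(T).\]
Let $F\in[0,1]$ be $\cH_1$-measurable, with $\EE F>0$. By \eqref{star} and independence,
\[\EE[F;M_T\le1]\le\big(C2^{nd}\,\EE F+C_1\Gamma\,2^{-nd}\big)\cF(T).\]
Take the least $n\ge1$ with $C_12^{-nd}\le\EE[F]^{1/2}/2$. Then $2^{nd}\le C\,\EE[F]^{-1/2}$, and we obtain $\Gamma\le C+\Gamma/2$. So $\Gamma$ is bounded uniformly in $T_0$, which proves both inequalities.
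\end{proof}

From now on $O=O([0,1])$. This variable has all moments. For each integer $l\ge1$, apply \eqref{UI1} with $s^h=l+1$ to the event $\{l-1\le O<l\}$. Summing gives
\begin{equation}\label{O2}
\EE[1+O^2;\ M_T\le1+O]\le C\cF(T).
\end{equation}
With horizon $T\ge2$, we have $\mu([0,1])\le O\,\ind_{\{M_T\le O\}}$. So \eqref{rec} and \eqref{O2} give $T^{h-1}\le C\cF(T)$.

Conversely, by \eqref{UI1} there is $x\in(0,1)$ such that the event $\{O>1/x\}\cup\{V_1<x^2\}$ has conditional probability at most $1/2$ given $\{M_T\le1\}$, for every $T$. By \eqref{doubling} and Lemma \ref{compare}(i),
\[\tfrac12\cF(T)\le\PP[V_1\ge x^2,\ D_1\le1+1/x]\le C\,\EE\mu([0,1])\le CT^{h-1}.\]
We have proved that
\begin{equation}\label{order}
\cF(T)\asymp T^{h-1},\qquad T\ge2 .
\end{equation}

\subsection{The path after a record time}

Let $\mathcal C$ be the space of continuous functions $e$ on $[0,\infty)$ with $e(0)=0$, with the topology of locally uniform convergence. Put
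\[\zeta(e)=\inf\{t:e(t)>0\},\qquad(\Theta_se)(t)=s^{-h}e(st),\qquad\Delta^t=\Delta_{t+\cdot}-\Delta_t .\]
Let $\cG_s=\sigma(e(t),t\le s)$, and let $\cG_0=\bigcap_{s>0}\cG_s$ be the germ $\sigma$-field. Consider the random measure
\[\bar\mu(J)=\int_\RR\#\{t\in J:\ \Delta_t=y,\ \zeta(\Delta^t)>0\}\,dy .\]
For a horizon $T$, and for all but countably many $y\in(\Delta_T,M_T)$, there is exactly one $t<T$ with $\Delta_t=S_t=y$. Hence the restriction of $\bar\mu$ to $\{t<T:\zeta(\Delta^t)\ge T-t\}$ is the record measure with horizon $T$, which we now denote by $\mu_T$.

Define the Palm measure $\cN(B)=\EE\int_0^1\ind_B(\Delta^t)\,\bar\mu(dt)$. By stationarity of the increments, for measurable $f\ge0$,
\begin{equation}\label{campbell}
\EE\int_0^\infty f(t,\Delta^t)\,\bar\mu(dt)=\int_0^\infty\!\!\int f(t,e)\,\cN(de)\,dt .
\end{equation}
By self-similarity, $\cN(\Theta_s^{-1}B)=s^{h-1}\cN(B)$. Since $\int_0^1\cN(\zeta\ge1-t)\,dt=\EE\mu_1([0,1])=m$, it follows that $\cN(\zeta\ge T)=hmT^{h-1}$. Put $Q_T=\cN(\,\cdot\,|\,\zeta\ge T)$ and $Q=Q_{1/2}$. Then
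\begin{equation}\label{Qscale}
Q_{sT}(\Theta_s^{-1}B)=Q_T(B),\qquad\text{and}\qquad Q_T\ll Q\ \text{ for }T\ge1/2 .
\end{equation}

\begin{prop}\label{palm}
For every $K>0$ and $B\in\cG_K$, $Q_T(B)$ converges as $T\to\infty$.
\end{prop}

\begin{proof}
By \eqref{Qscale} it is enough to treat $K=1/2$.

\smallskip\noindent{\it Step 1: a decoupling inequality.} For a Borel set $B\subset\mathcal C$, let
\[Z(B)=\int_0^{1/2}\ind_{\{\Delta^t\in B,\ \zeta(\Delta^t)\ge1/2\}}\,\bar\mu(dt).\]
Its mean is a constant times $Q(B)$, and it is $\cH_1$-measurable when $B\in\cG_{1/2}$. For $T\ge2$,
\[\tfrac12hmT^{h-1}Q_T(B)=\EE\int_0^{1/2}\ind_{\{\Delta^t\in B,\ \zeta(\Delta^t)\ge T\}}\,\bar\mu(dt).\]
The last integral is at most $Z(B)$, and also at most $\mu_T([0,1])\le O\,\ind_{\{M_T\le O\}}$. Let $\Omega_n'=\Omega_n\cap\{O\le2^{nh}\}$. By \eqref{O2} and \eqref{UI2}, the complement of $\Omega_n'$ contributes at most $C(2^{-nh}+2^{nh-nd})\cF(T)$ to the expectation. On $\Omega_n'$, the integral vanishes outside $E^*_{n,T}$, by \eqref{star}. Using \eqref{order} and $d\ge2$, we get
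\begin{equation}\label{dec}
Q_T(B)\le C2^{-nh}+CT^{1-h}\,\EE\big[Z(B);\ \Omega_n'\cap E^*_{n,T}\big].
\end{equation}

\smallskip\noindent{\it Step 2: an invariant measure.} For $B\in\cG_{1/2}$, independence and \eqref{star} turn \eqref{dec} into
\[Q_T(B)\le C2^{-nh}+C2^{nd}Q(B)\qquad(n\ge1,\ T\ge2).\]
Fix a Banach limit at infinity which is invariant under the dilations $T\mapsto sT$, and let $\nu(B)$ be the corresponding limit of $Q_T(B)$. Then $\nu$ is finitely additive and satisfies the same bound. It is therefore a probability measure on $\cG_{1/2}$, and $\nu\ll Q$. By \eqref{Qscale}, $\nu(\Theta_s^{-1}B)=\nu(B)$ for $s\le1$. For $B\in\cG_0$ this holds for all $s>0$.

Conversely, $Q\ll\nu$ on $\cG_0$. Indeed, choose a $\nu$-null set $B\in\cG_0$ of maximal $Q$-measure. For $s\ge1$, the set $\Theta_s^{-1}B\setminus B$ is $Q$-null by maximality, hence $Q_{s/2}$-null. So $Q(B)=Q_{s/2}(\Theta_s^{-1}B)\le Q_{s/2}(B)$. Taking the Banach limit gives $Q(B)\le\nu(B)=0$. Consequently
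\[\psi(\varepsilon):=\sup\{Q(B):B\in\cG_0,\ \nu(B)\le\varepsilon\}\longrightarrow0\quad\text{as }\varepsilon\to0 .\]

\smallskip\noindent{\it Step 3: $\cG_0$ is purely atomic.} Let $B\in\cG_0$ be the non-atomic part of $\nu|_{\cG_0}$. Split it into finitely many sets $B_i\in\cG_0$ with $\nu(B_i)\le\varepsilon$. Choose compact sets $H_i\subset B_i$ with $Q(B\setminus\bigcup H_i)\le\varepsilon$. For suitable $\ell\ge1$ and $\delta>0$, the sets
\[H_i'=\Big\{e:\ \sup_{[0,\ell]}|e-e'|\le\delta\text{ for some }e'\in H_i\Big\}\]
are disjoint.

Fix $n$. Suppose that $\Omega_n'$ holds and that $\Theta_s\Delta^t\in H_i$ for some $t\le1/2$. As $H_i$ is equicontinuous on $[0,\ell]$ and $O\le2^{nh}$, the paths $\Theta_s\Delta$ and $\Theta_s\Delta^t$ differ by at most $\delta/2$ on $[0,\ell]$, once $s$ exceeds a deterministic threshold. By \eqref{H6}, the same is true of $\Theta_s\Delta$ and $\Theta_s\Delta^*$. So for large $s$,
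\[Z(\Theta_s^{-1}H_i)\,\ind_{\Omega_n'}\le Z(\Theta_s^{-1}B_i)\,\ind_{\{\Theta_s\Delta^*\in H_i'\}} .\]
The set $\Theta_s^{-1}B_i$ belongs to $\cG_0$ and has $\nu$-measure at most $\varepsilon$. Hence $Z(\Theta_s^{-1}B_i)$ is independent of $(Y^*,W^*)$ and has mean at most $C\psi(\varepsilon)$. Apply \eqref{dec} with $T=s/2$. Since the $H_i'$ are disjoint, \eqref{star} gives
\[Q(B)-\varepsilon\le Q_{s/2}\Big(\Theta_s^{-1}\bigcup_iH_i\Big)\le C2^{-nh}+C2^{nd}\psi(\varepsilon).\]
Letting $\varepsilon\to0$ and then $n\to\infty$, we find $Q(B)=0$, and so $\nu(B)=0$.

\smallskip\noindent{\it Step 4: convergence.} We use a divisibility argument, familiar from the theory of positive semigroups \cite{GG}. The group $(\Theta_s)_{s>0}$ permutes the finitely many atoms of $\cG_0$ of any given $\nu$-mass. This group is divisible, so it has no nontrivial finite quotient. It therefore fixes every atom, and thus every $B\in\cG_0$, up to null sets of $\nu$ and $Q$. By \eqref{Qscale}, $Q_{s/2}(B)=Q(B)$ for all $s\ge1$. Hence $\nu=Q$ on $\cG_0$.

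Let $f_\varepsilon$ be the density of $\nu$ with respect to $Q$ on $\cG_\varepsilon$. By the reverse martingale theorem, $f_\varepsilon\to1$ in $L^1(Q)$ as $\varepsilon\to0$. For $B\in\cG_{1/2}$ and $s\ge1$, the set $B'=\Theta_{1/s}^{-1}B$ belongs to $\cG_{1/(2s)}$, and
\[|Q_{s/2}(B)-\nu(B)|=|Q(B')-\nu(B')|\le\int|f_{1/(2s)}-1|\,dQ\longrightarrow0 .\qedhere\]
\end{proof}

\subsection{End of the proof}

Let $\mathcal I(T)=\EE(1-M_T)^+$. Fix $K\ge1$, take the horizon $K+T$, and put $X_K=M_K-\Delta_K$. The image of $\mu_{K+T}|_{[0,K]}$ under $t\mapsto\Delta_t-\Delta_K$ is the Lebesgue measure on $[D_K,\max(D_K,X_K)]$. So \eqref{campbell} gives
\[\EE\big(\min(1,X_K)-D_K\big)^+=\int_0^K\cN[e(s)>-1,\ \zeta\ge T+s]\,ds .\]
By Proposition \ref{palm} and dominated convergence, $T^{1-h}$ times this quantity has a finite limit as $T\to\infty$. Since $D_K$ has the law of $M_T$, the left side differs from $\mathcal I(T)$ by at most $\PP[X_K<1,D_K\le1]$. We claim that
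\begin{equation}\label{loc}
\lim_{K\to\infty}\limsup_{T\to\infty}\,T^{1-h}\,\PP[X_K<1,\ D_K\le1]=0 .
\end{equation}

Fix $l\ge1$. Call a time $u$ {\it regular} if $\Delta^u\le1$ on $[0,T]$ and $\Delta^u\le-1$ on $[l,T]$. Apply the second inequality of Lemma \ref{barrier} with horizon $T$, $t=0$ and $x=1$. Take $a_j=2^{1-j}$ if $B_j$ meets $[l,T]$, and $a_j=0$ otherwise. Then $|a|\le4V_l^{-1/2}$, and we obtain
\[\PP_Y[M_T\le1,\ 0\text{ is not regular}]\le CV_l^{-1/2}\,\PP_Y[M_T\le1].\]
(For $V_l<64$ this is trivial.) Use this bound when $V_l\ge l^h$, and use \eqref{UI1} for the event $\{V_l<l^h\}$. This gives
\[\PP[M_T\le1,\ 0\text{ is not regular}]\le\varepsilon_lT^{h-1},\qquad\varepsilon_l=C\big(l^{-h/2}+l^d\,\PP[V_1<l^{-h}]^{1/2}\big).\]
By (H5), $\varepsilon_l\to0$ as $l\to\infty$.

Let $T\ge2K$, and let $\mathcal R$ be the set of regular times $u\in[K,2K]$ such that $\sup_{[u-K,u]}\Delta<\Delta_u+1$. If $u<u'$ both lie in $\mathcal R$, then $\Delta_{u'}>\Delta_u-1$, so $u'-u<l$. Thus $|\mathcal R|\le l$. If $\mathcal R$ is nonempty, then $\sup_{[0,T]}\Delta^K\le1+O([K,2K])$. By scaling and \eqref{O2}, this has probability at most $C\cF(T/K)$. By stationarity and \eqref{order},
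\[K\,\PP[K\in\mathcal R]=\EE|\mathcal R|\le Cl\,(T/K)^{h-1}.\]
Altogether $\PP[X_K<1,D_K\le1]\le(\varepsilon_l+ClK^{-h})\,T^{h-1}$ for large $T$. This proves \eqref{loc}.

It follows that $T^{1-h}\mathcal I(T)$ converges to a finite limit $\kappa_0$. This limit is positive by \eqref{order}, because $\mathcal I(T)\ge\frac12\PP[M_T\le1/2]$. By scaling, $\mathcal I(T)=T^h\int_0^{T^{-h}}\PP[M_1\le y]\,dy$. Hence
\[\int_0^\varepsilon\PP[M_1\le y]\,dy\sim\kappa_0\,\varepsilon^{1/h}\quad\text{as }\varepsilon\to0 .\]
The integrand is monotone, so the monotone density theorem gives $\PP[M_1\le\varepsilon]\sim(\kappa_0/h)\,\varepsilon^{1/h-1}$. Taking $\varepsilon=T^{-h}$ proves Theorem \ref{th3}, with $\kappa=\kappa_0/h$.\qed

\begin{thebibliography}{99}

\bibitem{Aur} F. Aurzada. On the one-sided exit problem for fractional Brownian motion. {\it Electron. Commun. Probab.} 16 (2011), 392--404.

\bibitem{AGP} F. Aurzada, N. Guillotin-Plantard and F. P\`ene. Persistence probabilities for stationary increment processes. {\it Stochastic Process. Appl.} 128 (2018), 1750--1771. arXiv:1606.00236.

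\bibitem{Bo} A. N. Borodin. A limit theorem for sums of independent random variables defined on a recurrent random walk. {\it Dokl. Akad. Nauk SSSR} 246 (1979), 786--787.

\bibitem{CGPS} F. Castell, N. Guillotin-Plantard, F. P\`ene and B. Schapira. On the one-sided exit problem for stable processes in random scenery. {\it Electron. Commun. Probab.} 18 (2013), no. 33.

\bibitem{CGW} F. Castell, N. Guillotin-Plantard and F. Watbled. Persistence exponent for random processes in Brownian scenery. {\it ALEA Lat. Am. J. Probab. Math. Stat.} 13 (2016), 79--94. arXiv:1407.0364.

\bibitem{DU} L. Decreusefond and A. S. \"Ust\"unel. Stochastic analysis of the fractional Brownian motion. {\it Potential Anal.} 10 (1999), 177--214.

\bibitem{GG} M. Gerlach and J. Gl\"uck. Convergence of positive operator semigroups. {\it Trans. Amer. Math. Soc.} 372 (2019), 6603--6627.

\bibitem{HN} E. Hashorva and S. Novikov. Sharp persistence asymptotics for fractional Brownian motion. arXiv:2612.33510 (2026).

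\bibitem{KS} H. Kesten and F. Spitzer. A limit theorem related to a new class of self-similar processes. {\it Z. Wahrsch. Verw. Gebiete} 50 (1979), 5--25.

\bibitem{Maj} S. N. Majumdar. Persistence of a particle in the Matheron--de Marsily velocity field. {\it Phys. Rev. E} 68 (2003), 050101.

\bibitem{MdM} G. Matheron and G. de Marsily. Is transport in porous media always diffusive? A counterexample. {\it Water Resources Res.} 16 (1980), 901--917.

\bibitem{Mol} G. M. Molchan. Maximum of a fractional Brownian motion: probabilities of small values. {\it Comm. Math. Phys.} 205 (1999), 97--111.

\bibitem{Mo1} C. M\"onch. Universality for persistence exponents of local times of self-similar processes with stationary increments. arXiv:1811.02417.

\bibitem{Mo2} C. M\"onch. Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion. arXiv:2607.21374 (2026).

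\bibitem{Pitt} L. D. Pitt. Local times for Gaussian vector fields. {\it Indiana Univ. Math. J.} 27 (1978), 309--330.

\bibitem{Red} S. Redner. Survival probability in a random velocity field. {\it Phys. Rev. E} 56 (1997), 4967--4972.

\end{thebibliography}

\end{document}
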